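\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\Sa}{\mathcal{S}^{(\alpha)}}
\newcommand{\cH}{\mathcal{H}}

\title{A short proof of the path decomposition at ruin\\
for a convolution equivalent L\'evy insurance risk process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Griffin and Maller found the limiting path of a L\'evy process conditioned to
exceed a high level, when its L\'evy measure lies in the class $\Sa$ and
$Ee^{\alpha X_1}<1$. Their argument rests on a sharp estimate of the ruin
probability, which comes from fluctuation theory. We prove their theorem
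directly, under the same hypotheses and for the same class of possibly unbounded
functionals. The only probabilistic tools are the compensation formula and the
strong Markov property. Restarting the process once, at first passage over a
fixed level, disposes of all paths that do not make a single large jump. The
ruin estimate is not assumed, and is obtained by taking the functional to be
constant.
\end{abstract}

\noindent\textit{Key words and phrases.} L\'evy insurance risk process,
convolution equivalence, path decomposition, ruin probability, single large jump.

\section{Introduction}\label{s1}

Consider a real L\'evy process $X=(X_t)_{t\ge0}$ with $X_0=0$ and L\'evy measure
$\Pi$. In insurance, $X_t$ is the amount by which claims have exceeded income at
time $t$, and a company with initial reserve $u$ is ruined at time
\[
\tau(u)=\inf\{t\ge0: X_t>u\}.
\]
Put
\[
\psi(u)=P(\tau(u)<\infty),\qquad P^{(u)}=P(\,\cdot\mid\tau(u)<\infty).
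\]
The problem is to describe the path of $X$ under $P^{(u)}$ when $u$ is large.

The answer depends on how heavy the claims are. Under Cram\'er's condition, ruin
is the result of a long accumulation of small claims (Asmussen \cite{A}). With
subexponential claims it is the result of one claim, whose overshoot grows
without bound (Asmussen and Kl\"uppelberg \cite{AK}). Between these lies the
convolution equivalent model of Kl\"uppelberg, Kyprianou and Maller \cite{KKM}.
For a finite measure $\mu$ write $\overline\mu(y)=\mu((y,\infty))$, $y\in\R$. A
finite measure $F$ on $[0,\infty)$, with tail $f=\overline F$, is in the class
$\Sa$, $\alpha>0$, if $f$ never vanishes and
\begin{align}
\lim_{u\to\infty}\frac{f(u+y)}{f(u)}&=e^{-\alpha y},\qquad y\in\R,\label{L}\\
\lim_{u\to\infty}\frac{\overline{F*F}(u)}{f(u)}
&=2\int e^{\alpha y}F(\rmd y)<\infty.\label{S}
\end{align}
Multiplying $F$ by a positive constant affects neither condition. Sometimes the
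limit in \eqref{S} is only required to exist and be finite; this is known to
define the same class \cite{CNW,FK}. The model is specified by the assumption
that, for some $\alpha>0$ and $b>0$,
\begin{equation}\label{C}
F:=\Pi|_{(b,\infty)}\in\Sa\qquad\text{and}\qquad Ee^{\alpha X_1}<1.
\end{equation}
From now on $F$ is this measure and $f$ is its tail.

Under \eqref{C}, Griffin and Maller \cite[Theorem 3.1]{GM} proved that the
conditioned process follows an Esscher transform of $X$ for an exponential time,
then jumps to within $O(1)$ of $u$, and thereafter moves as $X$ conditioned on
ruin. They compute the contribution of the paths with such a jump. To see that
no other paths contribute, they compare its total mass with the exact
asymptotics of $\psi$, taken from \cite{KKM}. That estimate is where \eqref{S}
enters, and it is the deep part of the argument. It is derived from the ladder
height process, the Wiener--Hopf factorization, Vigon's identities, the tail
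equivalence of an infinitely divisible law and its L\'evy measure, and Kesten's
bound on convolution powers. Griffin's finite horizon theorem \cite{G13} relies
on \cite{KKM} at the same step, and the later analysis of the last segment of the
path in \cite{G16} uses excursion theory.

The proof given here needs none of these results. We restart $X$ at $\tau(x)$,
for a fixed level $x$, and find that the paths without the large jump have
probability at most a small multiple of
\[
f(u)\sup_{0\le v\le u}\frac{\psi(v)}{f(v)}.
\]
This one inequality shows first that the supremum stays bounded, and then that
those paths are negligible.

Several ingredients come from earlier work. The computation for the large jump,
Lemma~\ref{jump}, is in substance that of \cite[Theorem 4.1 and Remark 4.1]{GM}.
We give a shorter proof, without Potter's theorem and without a separate lemma on
jumps that land exactly on a level. The closest precedent for the remaining
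estimate is the work of Zachary and Foss \cite{ZF}, following \cite{Z}, on the
maximum of a random walk with increments in $\Sa$; see also Bertoin and Doney
\cite{BD}. Zachary and Foss restart the walk whenever it crosses a sloping line,
and observe that the position at a restart has a small exponential moment. We use
that idea, as well as their one-sided bound on $f$. They go on to sum over all
restarts, using asymptotics for convolution powers and a bound of Kesten's type.
Here the supremum above replaces that summation. Estimating a ratio of tails by
its own supremum is a device familiar from the proof of Kesten's bound
\cite[Chapter IV]{AN}, and the splitting of a convolution in Lemma~\ref{restart}
is standard for the class $\Sa$; see \cite{EG}.

\section{Skorohod space and notation}\label{s2}

Let $D$ be the space of c\`adl\`ag paths in $\R\cup\{\Delta\}$, where $\Delta$ is
an isolated cemetery point, with the $\sigma$-algebra generated by the
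coordinates. For a real path $w$ and $0<t<\infty$, the \emph{killed path}
$w_{[0,t)}$ agrees with $w$ before time $t$ and equals $\Delta$ from time $t$ on.
Its last position is
\[
\ell(w_{[0,t)})=w_{t-}.
\]
The path $s\mapsto w_{t+s}-u$ is written $w_{t+\cdot}-u$. Under $P_z$ the
process $X$ starts from $z$, and $P=P_0$. Put $\Xbar_t=\sup_{s\le t}X_s$ and
$y^-=\max(-y,0)$. We use $\tau(y)$ and $\psi(y)=P(\Xbar_\infty>y)$ for all real
$y$, so that $P_z(\tau(0)<\infty)=\psi(-z)$. By right continuity, $\tau(y)$ is
unchanged if its infimum is taken over $t>0$.

Set $\beta_1=-\ln Ee^{\alpha X_1}\in(0,\infty)$. For $0<\delta\le\alpha$,
Jensen's inequality gives $Ee^{\delta X_t}\le e^{-\beta_1\delta t/\alpha}$, with
equality when $\delta=\alpha$. Hence
\begin{equation}\label{green}
\int_0^\infty Ee^{\alpha X_t}\,\rmd t=\frac1{\beta_1},\qquad
\int_0^\infty Ee^{\delta X_t}\,\rmd t<\infty\quad(0<\delta\le\alpha).
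\end{equation}
In such integrals $X_t$ and $X_{t-}$ are interchangeable, as they are a.s.\ equal
for each $t$.

We use the compensation formula \cite[page 7]{B}, combined with the strong Markov
property at the successive jumps larger than $b$, in the following form. If
$\Phi\ge0$ is measurable on $D\times D$ and $\phi(w,z)=E_z\Phi(w,X)$, then
\begin{equation}\label{comp}
E\sum_{t:\,X_t-X_{t-}>b}\Phi\bigl(X_{[0,t)},X_{t+\cdot}\bigr)
=\int_0^\infty E\int\phi\bigl(X_{[0,t)},X_{t-}+r\bigr)F(\rmd r)\,\rmd t.
\end{equation}

\section{Main results}\label{s3}

The limit is built from three independent objects $Z$, $\rho$ and $W$. The
process $Z$ is the Esscher transform of $X$: on each interval $[0,t]$ its law has
density $e^{\alpha X_t+\beta_1t}$ with respect to that of $X$. The time $\rho$ is
exponential with rate $\beta_1$. Thus, for measurable $g\ge0$,
\begin{equation}\label{Z}
Eg\bigl(Z_{[0,\rho)}\bigr)
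=\beta_1\int_0^\infty E\bigl[e^{\alpha X_{t-}}g\bigl(X_{[0,t)}\bigr)\bigr]\,\rmd t.
\end{equation}
The process $W$ has law
\begin{equation}\label{W}
P(W\in\rmd w)=\beta_2\int_\R\alpha e^{-\alpha z}
P_z\bigl(X\in\rmd w,\ \tau(0)<\infty\bigr)\,\rmd z,
\end{equation}
where the normalizing constant is given by
\[
\frac1{\beta_2}=\int_\R\alpha e^{\alpha y}\psi(y)\,\rmd y=Ee^{\alpha\Xbar_\infty}.
\]
This integral is finite by Lemma~\ref{rest}, whose proof does not involve $W$.
The law \eqref{W} is the one in \cite[(3.1)]{GM}, where $\psi$ and $\beta_2$ are
written in ladder process notation.

For a product measurable function $H:D\times D\to\R$ put
\[
G(w,z)=E_z[H(w,X);\tau(0)<\infty].
\]
As in \cite{GM}, we say that $H\in\cH$ if there are $C_H<\infty$ and
$\theta\in[0,\alpha)$ such that, for every killed path $w$,
\begin{align}
&|H(w,w')|\le C_He^{\theta\ell(w)^-}\quad\text{for all }w'\in D,\label{H1}\\
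&G(w,\cdot)\text{ is continuous at Lebesgue almost every point.}\label{H2}
\end{align}
The constant $1$ is in $\cH$, since $\psi$ is monotone. On $\{\tau(u)<\infty\}$,
for $0<x<u$, write
\[
H_{u,x}=H\bigl(X_{[0,\tau(u-x))},\,X_{\tau(u-x)+\cdot}-u\bigr).
\]

\begin{theorem}[Path decomposition; Griffin and Maller]\label{main}
If \eqref{C} holds and $H\in\cH$, then
\begin{equation}\label{limit}
\lim_{x\to\infty}\limsup_{u\to\infty}
\bigl|E^{(u)}H_{u,x}-EH\bigl(Z_{[0,\rho)},W\bigr)\bigr|=0.
\end{equation}
\end{theorem}

Informally, the conditioned path is $Z$ until time $\rho$ and $u+W$ afterward. In
\cite{GM} the conclusion is written with the symbol
$\lim_{x\to\infty}\lim_{u\to\infty}$. This has to be understood as \eqref{limit},
because for general $H\in\cH$ the inner limit need not exist; see
Remark~\ref{inner}.

The proof also delivers the estimate on which the original argument depended.

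\begin{theorem}[Probability of ruin; Kl\"uppelberg, Kyprianou and Maller]\label{ruin}
If \eqref{C} holds, then
\[
\lim_{u\to\infty}\frac{\psi(u)}{\Pi((u,\infty))}=\frac1{\beta_1\beta_2}.
\]
\end{theorem}

\section{Proof of the path decomposition}\label{s4}

Assume \eqref{C}. Let $x>0$ and $u>2x+b$, and abbreviate $\sigma=\tau(u-x)$. The
event of ruin is the disjoint union of
\[
A_{u,x}=\{\tau(u)<\infty,\ X_{\sigma-}\le x\}\qquad\text{and}\qquad
B_{u,x}=\{\tau(u)<\infty,\ X_{\sigma-}>x\}.
\]
We compute the contribution of $A_{u,x}$ and then show that $B_{u,x}$ is
negligible.

\begin{lemma}\label{jump}
For $H\in\cH$ and $x>0$, the ratio $E[H_{u,x};A_{u,x}]/f(u)$ converges as
$u\to\infty$ to the finite limit
\begin{equation}\label{Lambda}
\Lambda_x(H)=\int_0^\infty E\biggl[e^{\alpha X_{t-}}\int_{-x}^\infty
\alpha e^{-\alpha z}G\bigl(X_{[0,t)},z\bigr)\,\rmd z;\ X_{t-}\le x\biggr]\rmd t.
\end{equation}
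\end{lemma}

\begin{proof}
On $A_{u,x}$ the jump at $\sigma$ is at least $u-2x>b$. A time $t$ equals
$\sigma$ exactly when $\Xbar_{t-}\le u-x$ and the path $X_{t+\cdot}-u$ has
$\tau(-x)=0$. Ruin then occurs exactly when this path has $\tau(0)<\infty$.
Accordingly, put
\[
G_x(w,z)=E_z[H(w,X);\ \tau(-x)=0,\ \tau(0)<\infty].
\]
By right continuity, $G_x(w,z)$ equals $G(w,z)$ for $z>-x$ and vanishes for
$z<-x$. Formula \eqref{comp} gives
\begin{equation}\label{exact}
\frac{E[H_{u,x};A_{u,x}]}{f(u)}
=\int_0^\infty E\bigl[J_u\bigl(X_{[0,t)}\bigr);\ X_{t-}\le x,\
\Xbar_{t-}\le u-x\bigr]\,\rmd t,
\end{equation}
where, with $y=\ell(w)$,
\[
J_u(w)=\int_{(-x-1,\infty)}G_x(w,z)\,\frac{F(u-y+\rmd z)}{f(u)}.
\]
(For large $u$ this is valid for $H$ of either sign, because the bound
\eqref{dom} below uses only \eqref{H1} and so applies also to $|H|$.)

Fix $w$. The measure in $J_u(w)$ has tail $f(u-y+z)/f(u)$, which tends to
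$e^{\alpha(y-z)}$ by \eqref{L}. It therefore converges weakly on $(-x-1,\infty)$
to $e^{\alpha y}\alpha e^{-\alpha z}\,\rmd z$. Since $G_x(w,\cdot)$ is bounded
and continuous almost everywhere,
\[
J_u(w)\to e^{\alpha y}\int_{-x}^\infty\alpha e^{-\alpha z}G(w,z)\,\rmd z.
\]
Also, for each $t$ and each path, $\Xbar_{t-}\le u-x$ once $u$ is large.

It remains to dominate the integrand in \eqref{exact}. Choose
$\gamma\in(\theta,\alpha)$. By \eqref{L}, $f(v+1)\le e^{-\gamma}f(v)$ for all
large $v$. As $f$ is nonincreasing, iteration gives
$f(v+s)\le e^{\gamma(1-s)}f(v)$ for these $v$ and all $s\ge0$. For $y\le x$ take
$v=u-2x-1$ and $s=x-y$, and note that $y^-\le x-y$. We obtain, for all large $u$
and all $w$ with $y=\ell(w)\le x$,
\begin{equation}\label{dom}
|J_u(w)|\le C_He^{\theta(x-y)}\,e^{\gamma(1-x+y)}\,\frac{f(u-2x-1)}{f(u)}
\le Ce^{(\gamma-\theta)y},
\end{equation}
with $C$ independent of $u$ and $w$. By \eqref{green}, dominated convergence
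applies.
\end{proof}

To treat $B_{u,x}$ we restart the process at $\tau(x)$. Its position at that time
has the defective law
\[
\mu_x(\rmd y)=P\bigl(\tau(x)<\infty,\ X_{\tau(x)}\in\rmd y\bigr),
\]
which is carried by $[x,\infty)$. The next lemma is the only place where the
convolution in \eqref{S} is used.

\begin{lemma}\label{restart}
As $x\to\infty$,
\[
\varepsilon(x):=\limsup_{u\to\infty}\frac1{f(u)}
\int_{[0,u-x]}f(u-y)\,\mu_x(\rmd y)\longrightarrow0.
\]
\end{lemma}

\begin{proof}
Put $m(x)=\int e^{\alpha y}\mu_x(\rmd y)$ and
$h(x)=\int_{(x,\infty)}e^{\alpha y}F(\rmd y)$. Then $h(x)\to0$, since the
integral in \eqref{S} is finite. The strong Markov property at $\tau(x)$,
\eqref{green} and dominated convergence give
\[
m(x)=\beta_1\int_0^\infty E[e^{\alpha X_t};\tau(x)\le t]\,\rmd t\longrightarrow0.
\]
It is therefore enough to prove that
\begin{equation}\label{eps}
\varepsilon(x)\le m(x)+\frac4{\beta_1}h(x).
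\end{equation}

Fix $x$. If $\tau(x)<\infty$ and $X_{\tau(x)}>u$, then $\sigma=\tau(x)$, the event
$A_{u,x}$ occurs and $X_\sigma>u$. Apply Lemma~\ref{jump} to
$H(w,w')=\mathbf 1\{w'_0>0\}$, for which $G(w,z)=\mathbf 1\{z>0\}$ and
$\Lambda_x(H)\le1/\beta_1$. It shows that there is an $L\ge x$ such that
\begin{equation}\label{tail}
\overline{\mu}_x(y)\le\frac2{\beta_1}f(y)\qquad\text{for all }y\ge L.
\end{equation}

Let $u>L+x$ and split the integral defining $\varepsilon(x)$ at $L$. By \eqref{L}
and bounded convergence,
\[
\frac1{f(u)}\int_{[0,L]}f(u-y)\,\mu_x(\rmd y)\to
\int_{[0,L]}e^{\alpha y}\mu_x(\rmd y)\le m(x).
\]
For the other part, let $S=\{(y,y'):y>L,\ y'>x,\ y+y'>u\}$. By \eqref{tail},
\begin{align*}
\int_{(L,u-x]}f(u-y)\,\mu_x(\rmd y)\le(\mu_x\otimes F)(S)
&=\int_{(x,\infty)}\overline{\mu}_x\bigl(L\vee(u-y')\bigr)F(\rmd y')\\
&\le\frac2{\beta_1}(F\otimes F)(S).
\end{align*}
On $\{y+y'>u\}$ the conditions $y\le L$ and $y'\le x$ exclude each other, so
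\[
(F\otimes F)(S)=\overline{F*F}(u)-\int_{[0,L]}f(u-y)F(\rmd y)
-\int_{[0,x]}f(u-y')F(\rmd y').
\]
By \eqref{S} and \eqref{L}, it follows that
$(F\otimes F)(S)/f(u)\to h(L)+h(x)\le2h(x)$. This proves \eqref{eps}.
\end{proof}

\begin{lemma}\label{rest}
The constant $c=\sup_{u\ge0}\psi(u)/f(u)$ is finite, $Ee^{\alpha\Xbar_\infty}<\infty$,
and for every $x>0$
\begin{equation}\label{Bsmall}
\limsup_{u\to\infty}\frac{P(B_{u,x})}{f(u)}\le c\,\varepsilon(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $c(u)=\sup_{0\le v\le u}\psi(v)/f(v)$. This is nondecreasing in $u$, and
finite because it is at most $1/f(u)$. On $B_{u,x}$ we have
$\tau(x)<\sigma\le\tau(u)$. Thus $X_{\tau(x)}\le u-x$, and ruin comes after
$\tau(x)$. By the strong Markov property,
\begin{equation}\label{key}
P(B_{u,x})\le\int_{[0,u-x]}\psi(u-y)\,\mu_x(\rmd y)
\le c(u)\int_{[0,u-x]}f(u-y)\,\mu_x(\rmd y).
\end{equation}

Choose one $x$ with $\varepsilon(x)<1/2$. Lemma~\ref{jump} with $H=1$ gives
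$P(A_{u,x})=O(f(u))$. Adding this to \eqref{key}, we find $u_0$ and $K<\infty$
such that
\[
\frac{\psi(v)}{f(v)}\le K+\frac{c(v)}2\qquad\text{for }v\ge u_0.
\]
If we take $K\ge c(u_0)$, this holds for all $v\ge0$. The supremum over $v\le u$
gives $c(u)\le K+c(u)/2$, and hence $c\le2K$.

Now \eqref{Bsmall} follows from \eqref{key} for every $x$. Finally,
\[
Ee^{\alpha\Xbar_\infty}=1+\int_0^\infty\alpha e^{\alpha y}\psi(y)\,\rmd y
\le1+c\int e^{\alpha y}F(\rmd y)<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{ruin}]
Let $H\in\cH$ and put $H_*=H(Z_{[0,\rho)},W)$. This variable is integrable by
\eqref{H1}, since \eqref{Z} and \eqref{green} give
\[
Ee^{-\theta Z_{\rho-}}=\beta_1\int_0^\infty Ee^{(\alpha-\theta)X_t}\,\rmd t<\infty.
\]
Comparing \eqref{Lambda} with \eqref{Z} and \eqref{W}, we see that
\[
\beta_1\beta_2\Lambda_x(H)=E[H_*;\ Z_{\rho-}\le x,\ W_0>-x]\longrightarrow EH_*
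\qquad\text{as }x\to\infty.
\]
On $B_{u,x}$ we have $X_{\sigma-}>0$, so $|H_{u,x}|\le C_H$ there.
Lemmas~\ref{jump} and~\ref{rest} therefore yield
\[
\limsup_{u\to\infty}
\biggl|\frac{E[H_{u,x};\tau(u)<\infty]}{f(u)}-\frac{EH_*}{\beta_1\beta_2}\biggr|
\le\biggl|\Lambda_x(H)-\frac{EH_*}{\beta_1\beta_2}\biggr|+C_H\,c\,\varepsilon(x),
\]
and the right side tends to $0$ as $x\to\infty$ by Lemma~\ref{restart}. For $H=1$
the left side does not depend on $x$, so $\psi(u)/f(u)\to1/(\beta_1\beta_2)$. This
is Theorem~\ref{ruin}. For general $H$, division by $\psi(u)/f(u)$ now gives
\eqref{limit}.
\end{proof}

\begin{remark}\label{inner}
We explain why \eqref{limit} is stated with an upper limit; nothing above depends
on this. Fix $x$. The proof of Lemma~\ref{jump} works equally well with the
condition $X_{\sigma-}\le a$, for any $a>0$, in place of $X_{\sigma-}\le x$. With
Theorem~\ref{ruin} it gives
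\[
\lim_{u\to\infty}P^{(u)}(X_{\sigma-}\le a)=P(Z_{\rho-}\le a)\,P(W_0>-x)
\le P(W_0>-x)<1.
\]
So a positive mass escapes to $+\infty$. By Nikod\'ym's theorem, a setwise limit
of a sequence of probability measures is a probability measure. Hence
$E^{(u)}g(X_{\sigma-})$ cannot converge for every bounded Borel function $g$.
Those $g$ for which it does converge form a proper closed subspace in the
supremum norm. By Baire's theorem, there is then a single $g$ for which
convergence fails at every integer $x\ge1$. The functional $H(w,w')=g(\ell(w))$
nevertheless belongs to $\cH$, since $G(w,z)=g(\ell(w))\psi(-z)$.
\end{remark}

\end{document}
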